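\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{dfn}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{abstract}
We prove a gap principle for roots of matrices. It bounds the number of
proper powers among random products which agree except near their ends.
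From it we derive a short proof of the theorem of Lubotzky and Meiri that
proper powers are exponentially rare in every finitely generated linear
group of characteristic zero that is not virtually solvable. No sieve and
no expanders are used.
\end{abstract}

\title{Powers in linear groups without the sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Products of random matrices have long been a source of information about
linear groups. They show, for instance, that random subgroups are free
\cite{Ao1} and that random walks avoid algebraic subgroups \cite{Br2}.
Here we use them in place of the large sieve to study proper powers. In
this introduction we recall the problem, explain the idea of the proof
for subgroups of $\SL_n(\Z)$, and say what the general case requires.

For a group $\Gamma$ put $\Gamma^m:=\{g^m\mid g\in\Gamma\}$. Mal'cev showed
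that in a finitely generated virtually nilpotent group each $\Gamma^m$
contains a subgroup of finite index. For linear groups there is a partial
converse.

\begin{thm}[Hrushovski--Kropholler--Lubotzky--Shalev \cite{HKLS}]
A finitely generated linear group $\Gamma$ which is covered by finitely many
translates of $\Gamma^2\cup\dots\cup\Gamma^N$, for some $N$, is virtually
solvable.
\end{thm}

Lubotzky and Meiri treated all exponents at once by means of random walks.
Let $\Sigma$ be a finite symmetric generating multi-set of $\Gamma$, and let
$w_k=s_1\cdots s_k$, where the $s_i$ are independent and uniformly
distributed in $\Sigma$. Call a sequence of events, indexed by $k$,
\emph{negligible} if their probabilities are at most $Ce^{-ck}$ for some
$C,c>0$. A set $Z\subseteq\Gamma$ is \emph{exponentially small with respect
to $\Sigma$} if the events $w_k\in Z$ are negligible, and
\emph{exponentially small} if this holds for every $\Sigma$. (In \cite{LM}
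the Cayley graph is also required not to be bipartite. We shall not need
this.)

\begin{thmA}[Lubotzky--Meiri \cite{LM}]
If $\Gamma\le\GL_n(\C)$ is finitely generated and not virtually solvable,
then $\bigcup_{m\ge2}\Gamma^m$ is exponentially small.
\end{thmA}

The proof in \cite{LM} sieves modulo exponentially many primes. It rests on
the expansion theorem of Salehi Golsefidy and Varj\'u \cite{SGV}, on strong
approximation, on the distribution of primes in progressions, and on a long
study of powers in extensions of finite groups of Lie type. The later
treatments of this and related questions known to us \cite{Br1,LR,BSG} also
go through expansion. The proof below uses none of these tools. Apart from
textbook facts and a standard specialization lemma, it quotes only the Tits
alternative, Kesten's theorem and the law of large numbers for random matrix
products.

In a free group, a cyclically reduced $m$-th power is determined by $m$ and
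by its first half. We look for a matrix version of this remark. Let
$\Gamma\le\SL_n(\Z)$ be Zariski-dense. A typical $w=w_k$ has a spectral
decomposition $\sum\lambda_i\pi_i$ in which the projections $\pi_i$ have
subexponential norm and the numbers $\frac1k\log|\lambda_i|$ are close to
the Lyapunov exponents. Let $w'=\sum\lambda'_j\pi'_j$ be another typical
element, which differs from $w$ only in the last $\delta k$ steps. If
$w=g^m$ and $w'=g'^m$, then
\[
\pi_i\,w^{-1}w'\,\pi'_j=(\lambda'_j/\lambda_i)\,\pi_i\pi'_j,\qquad
\pi_i\,g^{-1}g'\,\pi'_j=(\lambda'_j/\lambda_i)^{1/m}\,\pi_i\pi'_j .
\]
Either $|\lambda'_j/\lambda_i|$ is at most subexponential, and then so is
the second matrix, or it is exponentially large at a definite rate. In the
latter case, if $\delta$ is small, the first equation makes $\pi_i\pi'_j$ so
small that the second matrix is again at most subexponential. Thus
$g^{-1}g'$ is an integer matrix of subexponential norm, and there are only
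subexponentially many of those. By Kesten's theorem, the last $\delta k$
steps are exponentially unlikely to produce one of so few elements.

To state this in general, let $\Gamma\le\GL_n(\Z[1/q])$ and let $S$ consist
of $\infty$ and the primes dividing $q$. For $v\in S$ fix an extension of
$|\cdot|_v$ to $\Qb$. Let $\|\cdot\|_v$ be the Hermitian norm if $v=\infty$
and the maximum norm otherwise, and use the same symbol for operator norms.

\begin{dfn}
Fix a finite set $\mathcal L\subset\R$. An element $w\in\Gamma$ is
\emph{$(k,\eps)$-tame} if it is diagonalizable and its distinct eigenvalues
$\lambda_i$ and spectral projections $\pi_i$ satisfy:
\begin{itemize}
\item[1.] $\|\pi_i\|_v\le e^{\eps k}$ for all $i$ and all $v\in S$.
\item[2.] $\frac1k\log|\lambda_i|_v$ is within $\eps$ of $\mathcal L$ for
all $i$ and all $v\in S$.
\item[3.] Every $g\in\Gamma$ with $g^m=w$ for some $m\ge1$ is a linear
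combination of the $\pi_i$.
\end{itemize}
\end{dfn}

\begin{thmB}
Let $\Gamma\le\GL_n(\Z[1/q])$ be a non-amenable group generated by $\Sigma$.
Assume that there is a finite set $\mathcal L$ such that, for every
$\eps>0$, the event that $w_k$ is not $(k,\eps)$-tame is negligible. Then
$\bigcup_{m\ge2}\Gamma^m$ is exponentially small with respect to $\Sigma$.
\end{thmB}

It remains to prove tameness. The estimates for this are in Section
\ref{walks}. In general one can only arrange that $\Gamma$ acts on a
semisimple Lie algebra, and its Zariski closure may be disconnected. The
components are handled in Section \ref{roots}, whose main result (Theorem
\ref{regular}) includes the following.

\begin{thmC}
Let $\g$ be a semisimple Lie algebra over $\Qb$. Each component of
$\Aut(\g)$ has a dense open subset in which every element $w$ is
diagonalizable and all roots of $w$ in $\Aut(\g)$ are polynomials in $w$.
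\end{thmC}

Several of the ingredients are known. Exponential escape from subvarieties
(Proposition \ref{variety}) is obtained from expansion in \cite{LM} and, in
special cases, from random matrix products in \cite{Ao2,Br2}. Becker and
Breuillard \cite{BB} deduce a much stronger uniform estimate from the case
of subgroups, and our short proof follows that pattern. The use of heights
to pass from subvarieties to their neighborhoods (Proposition \ref{values})
is familiar from \cite{BdS,HdS}. Laws of large numbers for eigenvalues
(Lemma \ref{eigen}) can be found in \cite{BQ1,AS}; the inequality we use for
this is a form of the avalanche principle \cite{GS}. The description of
generic elements of a component goes back to Gantmacher \cite{Ga}; see also
\cite{Mo,LR}. Finally, Maher and Sisto \cite{MS} showed by a geometric
argument that random elements of acylindrically hyperbolic groups are
primitive with probability tending to one. What appears to be new is Theorem
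B and the resulting proof of Theorem A.

\section{Random walks, Lyapunov exponents and subvarieties}\label{walks}

\subsection{Random walks}

For non-negative random variables $X_k,Y_k$ write $X_k\lesssim Y_k$ if, for
every $\eps>0$, the event $X_k>e^{\eps k}Y_k$ is negligible. Write
$X_k\approx Y_k$ if also $Y_k\lesssim X_k$. These relations ignore constant
factors and are preserved by sums and products. We say that such a relation
holds \emph{on} an event if the exceptional events become negligible after
intersection with it.

\begin{thm}[Tits \cite{Ti}, Kesten \cite{Ke}]\label{kesten}
A finitely generated linear group which is not virtually solvable is
non-amenable. If $\Gamma$ is non-amenable, there is $0<\theta<1$, depending
on $\Sigma$, such that $\Prob(w_k=\gamma)\le\theta^k$ for all
$\gamma\in\Gamma$ and all $k$.
\end{thm}

\begin{lemma}\label{count}
For $R\ge1$, at most $(3R^{|S|})^{n^2}$ matrices $x\in M_n(\Z[1/q])$ satisfy
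$\|x\|_v\le R$ for all $v\in S$.
\end{lemma}

\begin{proof}
Multiplication by $\prod_{p\mid q}p^{\lfloor\log_pR\rfloor}$ turns each
entry into an integer of absolute value at most $R^{|S|}$.
\end{proof}

\subsection{Lyapunov exponents}

For the rest of this section, $\Gamma\le\GL_n(\Z[1/q])$ is generated by
$\Sigma$, and its Zariski closure $G$ has semisimple identity component
$G^\circ$. The components of $G$ are defined over $\Q$, because they contain
rational points. Since $\det=\pm1$ on $G$, the elements of the coordinate
ring $\Q[G]$ are polynomials in the matrix entries. Representations of $G$
are algebraic and finite dimensional. They are completely reducible, and $G$
and $\Gamma$ have the same invariant subspaces.

We need the classical law of large numbers of Furstenberg and Kifer
\cite{FK}, in the form given in \cite[Theorem 4.28]{BQ1} (see also
\cite[Proposition 4.1]{BQ2}).

\begin{thm}\label{lln}
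Let $\Gamma$ act linearly and irreducibly on a finite dimensional normed
space over a local field. There is a number $\ell$, the Lyapunov exponent,
such that $\frac1k\,\mathbb E\log\|w_ku\|\to\ell$ uniformly over unit
vectors $u$.
\end{thm}

For a representation $\rho$ of $G$ over $\Q$, let $\ell_v(\rho)$ be the
largest Lyapunov exponent of an irreducible summand of $\rho\otimes\Q_v$.

\begin{corol}\label{ld}
{\rm(a)} In Theorem \ref{lln}, for every $\eps>0$ there are $C,c>0$ such
that, for all $k$ and all unit vectors $u$,
\[
\Prob\bigl(\bigl|\log\|w_ku\|-\ell k\bigr|>\eps k\bigr)\le Ce^{-ck}.
\]
{\rm(b)} $\|\rho(w_k)\|_v\approx e^{\ell_v(\rho)k}$. If $u$ generates $\rho$,
then also $\|\rho(w_k)u\|_v\approx e^{\ell_v(\rho)k}$.
\end{corol}

\begin{proof}
Choose $N$ with $|\mathbb E\log\|w_Nu\|-\ell N|\le\eps N/2$ for all unit
$u$. Apply $w_k$ to $u$ in independent blocks of $N$ steps. Each full block
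changes the logarithm of the norm by a bounded amount, whose conditional
expectation is within $\eps N/2$ of $\ell N$. Azuma's inequality gives (a).
For (b), decompose $\rho\otimes\Q_v$ into irreducible summands. Apply (a) to
a basis of each summand and to the components of $u$, which are all
non-zero.
\end{proof}

\begin{lemma}\label{eigen}
Fix $v\in S$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $w_k$, listed
with multiplicity so that $|\mu_1|_v\ge\dots\ge|\mu_n|_v$, and put
$L_r:=\ell_v(\wedge^r)$. Then for $0\le r\le n$,
\[
|\mu_1\cdots\mu_r|_v\approx\|{\wedge^r}w_k\|_v\approx e^{L_rk}.
\]
\end{lemma}

\begin{proof}
We omit $v$. Since $|\mu_1\cdots\mu_r|\le\|{\wedge^r}w_k\|$, Corollary
\ref{ld} leaves only the bound $|\mu_1\cdots\mu_r|\gtrsim e^{L_rk}$, which
is clear for $r=0,n$. By the Cartan decomposition, $\|{\wedge^r}x\|$ is the
product of the $r$ largest singular values of $x\in\GL_n(\Q_v)$. Hence
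$r\mapsto L_r$ is concave, and
$\|{\wedge^2}(\wedge^rx)\|=\|{\wedge^{r-1}}x\|\,\|{\wedge^{r+1}}x\|$. As
$r\mapsto\log|\mu_1\cdots\mu_r|$ is concave too, it suffices to treat those
$r$ for which $2L_r>L_{r-1}+L_{r+1}$.

For square matrices $A,B$ of the same size, the difference
$(AB)_{il}(BA)_{hj}-\tr(AB)A_{ij}B_{hl}$ equals
\[
\sum_{p,t}\Bigl[(A_{it}A_{pj}-A_{ij}A_{pt})B_{tl}B_{hp}
+A_{ij}A_{pt}(B_{tl}B_{hp}-B_{tp}B_{hl})\Bigr].
\]
So, with $C$ depending only on the size,
\[
\|AB\|\,\|BA\|\le C\bigl(|\tr AB|\,\|A\|\,\|B\|
+\|{\wedge^2}A\|\,\|B\|^2+\|A\|^2\|{\wedge^2}B\|\bigr).
\]
Write $w_k=ab$ with $a=w_{\lfloor k/2\rfloor}$, and take $A=\wedge^ra$ and
$B=\wedge^rb$. Since $ba$ has the same law as $w_k$, the left side is
$\approx e^{2L_rk}$. The last two terms on the right are
$\approx e^{(L_{r-1}+L_{r+1})k/2+L_rk}$, which is exponentially smaller. As
$\|A\|\,\|B\|\approx e^{L_rk}$, we get $|\tr\wedge^rw_k|\gtrsim e^{L_rk}$.
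Finally, $|\tr\wedge^rw_k|\le\binom nr|\mu_1\cdots\mu_r|$.
\end{proof}

\subsection{Subvarieties}

\begin{lemma}\label{line}
Let $(\rho,E)$ be a representation of $G$ over $\Q$. There are $C,c>0$ such
that $\Prob(\rho(w_k)u\in\Q u)\le Ce^{-ck}$ for all $k$ and all $u\in E$ not
fixed by $G^\circ$.
\end{lemma}

\begin{proof}
Projecting $u$ to a suitable summand, we may assume that $E$ is irreducible
over $\Q$ and that $G^\circ$ acts non-trivially. Then $\rho(\Gamma)$ is not
virtually solvable. Its matrices have entries in $d^{-1}\Z[1/q]$ for a fixed
integer $d$. Suppose that $\ell_v(\rho)\le0$ for all $v\in S$. By Corollary
\ref{ld} and Lemma \ref{count}, for every $\eps>0$ and all large $k$, the
matrix $\rho(w_k)$ lies with probability at least $\frac12$ in a fixed set
of size $e^{\eps k}$. This contradicts Theorem \ref{kesten}.

Thus, for some $v$, the space $E\otimes\Q_v$ has an irreducible quotient
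$E'$ with positive Lyapunov exponent. The map $E\to E'$ is injective,
because its kernel is a proper invariant subspace. If $\rho(w_k)u\in\Q u$,
then one of $w_k$ and $w_k^{-1}$ fails to increase the norm of the image of
$u$ in $E'$. These two elements have the same law, so Corollary \ref{ld}(a)
applies to both.
\end{proof}

\begin{prop}\label{variety}
Let $E\subset\Q[G]$ be a finite dimensional subspace. There are $C,c>0$ such
that, for every component $D$ of $G$ and every $F\in E$ which does not vanish
identically on $D$,
\[
\Prob(w_k\in D\text{ and }F(w_k)=0)\le Ce^{-ck}.
\]
\end{prop}

\begin{proof}
Enlarge $E$ so that it is invariant under the action
$(\gamma F)(y):=F(\gamma^{-1}y)$. For a subspace $W\subseteq E$, let $Z_W$
be the set of $\gamma\in\Gamma$ such that $W$ vanishes at $\gamma$ but not
on the whole component of $\gamma$. Then $\gamma Z_W=Z_{\gamma W}$ and
$Z_W\cap Z_{W'}\subseteq Z_{W+W'}$. Moreover, $Z_W$ is empty if $W$ is
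$G^\circ$-invariant. Let $p_r(k)$ be the supremum of $\Prob(w_k\in Z_W)$
over all $W$ of codimension at most $r$. Then $p_0(k)=0$, and it suffices to
show by induction that each $p_r(k)$ decays exponentially.

Let $W$ have codimension at most $r$ and not be $G^\circ$-invariant. Write
$w_k=ab$ with $a=w_j$ and $j=\lfloor k/2\rfloor$, and let $a'$ be an
independent copy of $a$. By the Cauchy--Schwarz inequality in $b$,
\begin{align*}
\Prob(w_k\in Z_W)^2&\le\Prob(b\in Z_{a^{-1}W}\cap Z_{a'^{-1}W})\\
&\le\Prob(a^{-1}W=a'^{-1}W)+p_{r-1}(k-j).
\end{align*}
The first term on the last line equals $\Prob(w_{2j}W=W)$. By Lemma
\ref{line}, applied to $\wedge^{\dim W}E$, it decays exponentially,
uniformly in $W$.
\end{proof}

The uniformity in $F$ lets us show that a polynomial is almost as large at
$w_k$ as it can be.

\begin{prop}\label{values}
Let $0\ne f\in\Q[G]$ vanish outside a component $D$. Let $\rho$ be the
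representation of $G$ on the span $E$ of the right translates of $f$. For
every $v\in S$ we have $|f(w_k)|_v\gtrsim\|\rho(w_k)\|_v$ on the event
$w_k\in D$.
\end{prop}

\begin{proof}
We first find $A,C,c>0$ such that, for every $j\ge1$, every component $D'$
and every non-zero $F\in E$ vanishing outside $D'$,
\begin{equation}\label{dioph}
\Prob\bigl(w_j\in D'\text{ and }|F(w_j)|_v<e^{-Aj}\|F\|_v\bigr)\le Ce^{-cj}.
\end{equation}
Let $E'\subseteq E$ consist of the functions vanishing outside $D'$, and fix
a basis $F_1,\dots,F_d$ of $E'$ given by polynomials with integer
coefficients. Let $Y$ be the set of values of $w_j$ for which the event in
\eqref{dioph} occurs. If some non-zero element of $E'$ vanishes on $Y$, then
Proposition \ref{variety} gives \eqref{dioph}. Otherwise there are
$x_1,\dots,x_d\in Y$ for which the matrix $(F_i(x_l))$ is invertible. Its
entries lie in $\Z[1/q]$ and are at most $e^{O(j)}$ at each place of $S$. By
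the product formula, its determinant is at least $e^{-O(j)}$ at $v$.
Cramer's rule gives $\|F\|_v\le e^{O(j)}\max_l|F(x_l)|_v$, where the implied
constant depends only on $E$, $\Sigma$ and $S$. For large $A$ this
contradicts $x_l\in Y$.

Now let $0<\eps<1$ and $j=\lceil\eps k\rceil$. Write $w_k=w_ja$, and apply
\eqref{dioph}, conditionally on $a$, to $F=\rho(a)f$ and $D'=Da^{-1}$. Here
$F(w_j)=f(w_k)$. Together with Corollary \ref{ld}(b), this shows that on the
event $w_k\in D$, outside a negligible event,
\[
|f(w_k)|_v\ge e^{-Aj}\|\rho(a)f\|_v
\ge e^{-Aj+(\ell_v(\rho)-\eps)(k-j)}
\ge e^{-O(\eps k)}\|\rho(w_k)\|_v .
\]
The implied constant does not depend on $\eps$, so we are done.
\end{proof}

\section{The gap principle}

In this section we prove Theorem B. Choose $K\ge1$ with $\|s\|_v\le e^K$ for
all $s\in\Sigma$ and $v\in S$. Choose $0<\eta\le1$ such that distinct
elements of $\mathcal L$ differ by at least $\eta$. Let $0<\eps\le\eta/2$,
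let $k$ be so large that $n^2e^K\le e^{\eps k}$, and put
\[
\mathcal B:=\{\gamma\in\Gamma\mid\|\gamma\|_v\le e^{4\eps k}
\text{ for all }v\in S\},\qquad M:=|\mathcal B|.
\]
Below, tame means $(k,\eps)$-tame.

\begin{lemma}[Gap principle]\label{gap}
Let $w,w'$ be tame, with $\|w^{-1}w'\|_v\le e^{\eta k/2}$ for all $v\in S$.
If $w=g^m$ and $w'=g'^m$, where $g,g'\in\Gamma$ and $m\ge2$, then
$g^{-1}g'\in\mathcal B$.
\end{lemma}

\begin{proof}
Write $w=\sum\lambda_i\pi_i$ and $w'=\sum\lambda'_j\pi'_j$. By Condition 3,
$g=\sum\nu_i\pi_i$ and $g'=\sum\nu'_j\pi'_j$, where $\nu_i^m=\lambda_i$ and
$(\nu'_j)^m=\lambda'_j$. Therefore
\[
g^{-1}g'=\sum_{i,j}(\nu'_j/\nu_i)\,\pi_i\pi'_j .
\]
Fix $v,i,j$ and put $r:=|\lambda'_j/\lambda_i|_v$. The corresponding term
has norm $r^{1/m}\|\pi_i\pi'_j\|_v$. By Condition 2, either
$r\le e^{2\eps k}$ or $r\ge e^{(\eta-2\eps)k}\ge1$. In the first case
Condition 1 bounds the term by $e^{3\eps k}$. In the second case
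\[
r\,\|\pi_i\pi'_j\|_v=\|\pi_iw^{-1}w'\pi'_j\|_v\le e^{(2\eps+\eta/2)k},
\]
so the term is at most $r^{-1/2}e^{(2\eps+\eta/2)k}\le e^{3\eps k}$. There
are at most $n^2$ terms.
\end{proof}

\begin{lemma}\label{exponent}
If a product $w$ of $k$ elements of $\Sigma$ is tame and is a proper power,
then $w\in\Gamma^m$ for some $2\le m\le3kM$.
\end{lemma}

\begin{proof}
Fix $g\in\Gamma$ such that $w=g^m$ for some $m\ge2$, and take the least such
$m$. Then $g^2,\dots,g^m$ are distinct. As above, $g=\sum\nu_i\pi_i$, and
$|\nu_i|_v^m\le\|w\|_v\le e^{Kk}$. So for $2\le j\le m/k$ we have
$\|g^j\|_v\le ne^Ke^{\eps k}$ for all $v\in S$, and $g^j\in\mathcal B$.
Hence $m/k<M+2\le3M$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\delta:=\eta/(4K)$. Write $w_k=ab$, where $b$ is the product of the
last $\lfloor\delta k\rfloor$ steps, and condition on $a$. Any two possible
values $w,w'$ of $w_k$ satisfy
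$\|w^{-1}w'\|_v\le e^{2K\delta k}=e^{\eta k/2}$. By Lemma \ref{gap}, for
each $m\ge2$ at most $M$ of the possible values are tame $m$-th powers. By
Lemma \ref{exponent}, at most $3kM^2$ of them are tame proper powers.
Theorem \ref{kesten}, applied to $b$, and Lemma \ref{count} give
\[
\Prob(w_k\text{ is a tame proper power})
\le3kM^2\theta^{\lfloor\delta k\rfloor}
\le3k\,9^{n^2}e^{8n^2|S|\eps k}\,\theta^{\lfloor\delta k\rfloor}.
\]
Neither $\delta$ nor $\theta$ depends on $\eps$, so this decays
exponentially once $\eps$ is small enough. The event that $w_k$ is not tame
is negligible by assumption.
\end{proof}

\section{Proof of Theorem A}

\subsection{Reduction}

A homomorphism takes proper powers to proper powers, and takes the walk to
the walk defined by the image of the multi-set $\Sigma$. So, as in
\cite{LM}, we may replace $\Gamma$ by a quotient.

\begin{lemma}\label{reduction}
Let $\Gamma$ be as in Theorem A. There are a non-zero semisimple Lie algebra
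$\g$ over $\Q$ and a homomorphism $\Gamma\to\Aut(\g)(\Q)$ such that the
Zariski closure of the image contains $\Aut(\g)^\circ$.
\end{lemma}

\begin{proof}
By specialization and restriction of scalars, $\Gamma$ has a linear
representation over $\Q$ whose image is not virtually solvable
\cite[Proposition 16.4.13]{LS}. Let $H$ be the Zariski closure of this
image, and let $\g$ be the quotient of its Lie algebra by the radical. Then
$\g\ne0$, and the adjoint action maps $H^\circ$ onto $\Aut(\g)^\circ$,
because all derivations of $\g$ are inner.
\end{proof}

\subsection{Spectral projections}

\begin{lemma}\label{projection}
Fix $v\in S$ and omit it from the notation. Let $w\in\GL_n(\Qb)$ be
diagonalizable, with eigenvalues $\mu_1,\dots,\mu_n$, where
$|\mu_1|\ge\dots\ge|\mu_n|$. Assume that $R\ge1$ satisfies:
\begin{itemize}
\item[1.] $\|{\wedge^r}w\|\le R\,|\mu_1\cdots\mu_r|$ for all $r$.
\item[2.] $\max(|\mu_i|,|\mu_j|)\le R\,|\mu_i-\mu_j|$ whenever
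$\mu_i\ne\mu_j$.
\end{itemize}
Then the spectral projections of $w$ have norm at most $CR^n$, where $C$
depends only on $n$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection for an eigenvalue $\lambda$ of multiplicity $d$.
If $w=\sum\lambda_i\pi_i$, the adjugate matrix of $z-w$ is
\[
\adj(z-w)=\det(z-w)\sum_i\frac{\pi_i}{z-\lambda_i}.
\]
So the coefficient of $(z-\lambda)^{d-1}$ in its Taylor expansion at
$\lambda$ is $\pi\prod_{\mu_j\ne\lambda}(\lambda-\mu_j)$. On the other hand,
$\adj(z-w)=\sum_{r=0}^{n-1}A_rz^{n-1-r}$, where the entries of $A_r$ are
signed sums of boundedly many $r\times r$ minors of $w$. By the first
assumption, the same Taylor coefficient has norm at most
\[
CR\max_r|\lambda|^{n-d-r}|\mu_1\cdots\mu_r|
\le CR\prod_{\mu_j\ne\lambda}\max(|\lambda|,|\mu_j|).
\]
Now divide, and use the second assumption.
\end{proof}

\subsection{Completion of the proof of Theorem A}

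By Lemma \ref{reduction} we may assume that
$\Gamma\le\Aut(\g)\le\GL_n$, where $n=\dim\g$, and that its Zariski closure
$G$ contains $\Aut(\g)^\circ$. Being finitely generated, $\Gamma$ lies in
some $\GL_n(\Z[1/q])$, so Section \ref{walks} applies. It is non-amenable by
Theorem \ref{kesten}. We verify the hypothesis of Theorem B, using Theorem
\ref{regular} below.

Fix a component $D$ of $G$, and let $s$, $D_{\rm reg}$, $f$ and $\rho$ be as
in that theorem. The Zariski closure of
$\Gamma\cap(D\setminus D_{\rm reg})$ is a proper closed subset of $D$
defined over $\Q$. By Proposition \ref{variety}, the event
$w_k\in D\setminus D_{\rm reg}$ is negligible. So we work on the event
$w_k\in D_{\rm reg}$, where $w_k=\sum_{i=1}^s\lambda_i\pi_i$.

Condition 3 of tameness is part 2 of Theorem \ref{regular}. Condition 2
holds outside a negligible event by Lemma \ref{eigen}, if $\mathcal L$
consists of the numbers $\ell_v(\wedge^r)-\ell_v(\wedge^{r-1})$ for $v\in S$
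and $1\le r\le n$.

For Condition 1, fix $v\in S$. Formula \eqref{vandermonde} below,
Proposition \ref{values} and part 3 of Theorem \ref{regular} give
\[
\prod_{i<j}|\lambda_i-\lambda_j|_v^2\approx|f(w_k)|_v
\gtrsim\|\rho(w_k)\|_v\ge\prod_{i<j}\max(|\lambda_i|_v,|\lambda_j|_v)^2 .
\]
Each factor on the left is at most $4$ times the corresponding factor on the
right. Hence
$|\lambda_i-\lambda_j|_v\gtrsim\max(|\lambda_i|_v,|\lambda_j|_v)$ for all
$i\ne j$. Together with Lemma \ref{eigen}, this shows that Lemma
\ref{projection} applies to $w_k$ with some $R\lesssim1$. Thus
$\|\pi_i\|_v\lesssim1$, which gives Condition 1.

There are finitely many components and finitely many places in $S$, so for
every $\eps>0$ the event that $w_k$ is not $(k,\eps)$-tame is negligible.
Theorem B now gives Theorem A. \qed

\section{Roots in automorphism groups of semisimple Lie algebras}\label{roots}

This section is purely algebraic and does not depend on the previous ones.
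We work over $\Qb$. Let $\g$ be a semisimple Lie algebra, with Cartan
subalgebra $\h$, simple roots $\Pi$, and non-zero root vectors $e_\alpha$
for $\alpha\in\Pi$. We recall some standard facts
\cite[Chapter VIII, \S5]{Bo}. The automorphisms fixing $\h$ pointwise form a
torus $T$, which the simple roots identify with $(\Qb^*)^\Pi$. The
automorphisms which preserve $\h$ and permute the $e_\alpha$ form the finite
group $P$ of graph automorphisms, which acts faithfully on $\Pi$. We have
$\Aut(\g)=\Aut(\g)^\circ\rtimes P$, and the stabilizer of the pair
$(\h,\Pi)$ is $T\rtimes P$.

\begin{thm}\label{regular}
Let $\Aut(\g)^\circ\le G\le\Aut(\g)$, and let $D$ be a component of $G$.
There are an integer $s$ and a set $D_{\rm reg}\subseteq D$, containing a
dense open subset of $D$, such that every $w\in D_{\rm reg}$ satisfies:
\begin{itemize}
\item[1.] $w$ is diagonalizable and has exactly $s$ distinct eigenvalues
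$\lambda_1,\dots,\lambda_s$.
\item[2.] If $g\in\Aut(\g)$ and $g^m=w$ for some $m\ge1$, then $g$ is a
linear combination of the spectral projections of $w$.
\item[3.] Define $f(x):=\det(\tr x^{i+j})_{0\le i,j<s}$ for $x\in D$, and
$f(x):=0$ for $x\in G\setminus D$. Let $\rho$ be the representation of $G$
on the span of the right translates of $f$. For every absolute value on
$\Qb$, the operator $\rho(w)$ has an eigenvalue of absolute value
$\prod_{i<j}\max(|\lambda_i|,|\lambda_j|)^2$.
\end{itemize}
\end{thm}

Note that if $\lambda_i$ has multiplicity $n_i$, then part 1 and
Vandermonde's formula give
\begin{equation}\label{vandermonde}
f(w)=n_1\cdots n_s\prod_{i<j}(\lambda_i-\lambda_j)^2\ne0.
\end{equation}

\begin{proof}
Write $D=G^\circ\sigma$ with $\sigma\in P$. The centralizer $T_\sigma$ of
$\sigma$ in $T$ consists of those $t$ for which $\alpha\mapsto\alpha(t)$ is
constant on each $\sigma$-orbit in $\Pi$. In particular it is a torus. Let
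$\g=\g_1\oplus\dots\oplus\g_s$ be the decomposition into joint eigenspaces
of $\sigma$ and $T_\sigma$. For $t\in T_\sigma$, the element $t\sigma$ acts
on $\g_i$ by $\zeta_i\chi_i(t)$, where $\zeta_i$ is a root of unity and
$\chi_i$ is a character. The $s$ functions $\zeta_i\chi_i$ are distinct. Let
$D_{\rm reg}$ consist of the $G^\circ$-conjugates of those $t\sigma$ for
which their values at $t$ are distinct. Part 1 is then clear.

Define $t_0\in T_\sigma$ by $\alpha(t_0)=2$ for all $\alpha\in\Pi$. If
$\sigma$ has order $N$, then $(t_0\sigma)^N=t_0^N$ has fixed space $\h$. So
the fixed space of the diagonalizable map $t_0\sigma$ is
$\h^\sigma=\operatorname{Lie}T_\sigma$. The differential at $(1,t_0)$ of the
map
\[
G^\circ\times T_\sigma\to D,\qquad(x,t)\mapsto x\,t\sigma\,x^{-1},
\]
therefore has image $(1-t_0\sigma)\g+\h^\sigma=\g$. Thus this map is
dominant, and $D_{\rm reg}$, which is the image of a dense open set,
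contains a dense open subset of $D$.

In parts 2 and 3 we may conjugate and assume that $w=t\sigma$, with
eigenspaces $\g_i$ and eigenvalues $\lambda_i=\zeta_i\chi_i(t)$.

Let $g^m=w$. Then $g$ preserves each $\g_i$, so it commutes with $\sigma$
and with $T_\sigma$. In particular it preserves the eigenspaces of $t_0$ for
the eigenvalues $1$ and $2$, which are $\h$ and the span of the $e_\alpha$.
Hence $g=t'\tau$ with $t'\in T$ and $\tau\in P$, and $\tau^m=\sigma$. Simple
roots in different $\sigma$-orbits have different restrictions to
$T_\sigma$, so $\tau$ preserves each $\sigma$-orbit. Thus $\tau$ and
$\tau^m$ have the same orbits on $\Pi$. This forces $m$ to be prime to the
length of every cycle of $\tau$, so $\tau$ is a power of $\sigma$. Then
$t'=g\tau^{-1}$ commutes with $\sigma$, that is, $t'\in T_\sigma$. So $g$ is
a scalar on each $\g_i$, which proves part 2.

For part 3, order the characters $\chi$ of $T_\sigma$ by the size of
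$|\chi(t)|$, breaking ties lexicographically. This is a total order
compatible with multiplication. For $y\in T_\sigma$,
\[
f(y\sigma)=n_1\cdots n_s\prod_{i<j}\bigl(\zeta_i\chi_i(y)-\zeta_j\chi_j(y)\bigr)^2 .
\]
No factor is identically zero, and leading terms multiply. So the character
$\chi:=\prod_{i<j}\max(\chi_i,\chi_j)^2$ occurs in this Laurent polynomial
with a non-zero coefficient. But $f(y\sigma)=(\rho(y\sigma)f)(1)$ is a
linear combination of the weights of $T_\sigma$ in $\rho$. Hence $\chi$ is
such a weight. On its weight space $\rho(w)=\chi(t)\rho(\sigma)$, and
$\sigma$ has finite order. So $\rho(w)$ has an eigenvalue of absolute value
$|\chi(t)|=\prod_{i<j}\max(|\lambda_i|,|\lambda_j|)^2$.
\end{proof}

Theorem C follows from parts 1 and 2, since the spectral projections of $w$
are polynomials in $w$.

\end{document}
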